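\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title[Open books for Engel structures in every formal class]{Open book decompositions for Engel structures in every formal homotopy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed oriented $4$-manifold which has an open book decomposition, with arbitrary binding and monodromy. We show that every formal Engel structure on $M$ is homotopic to an Engel structure supported by an open book in the sense of Colin, Presas and Vogel. An orientable loose Engel structure can be deformed into a supported one if and only if the underlying manifold has an open book. We also determine the formal classes carried by a fixed open book. The main step is to realize every homotopy class of non-singular vector fields on $M$ by an open book with toric binding.
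\end{abstract}

\maketitle

\section{Introduction}

Open books give a topological description of contact manifolds. W.~Thurston and H.~Winkelnkemper \cite{tw} attached a contact structure to each open book of a closed oriented $3$-manifold, and E.~Giroux \cite{giroux} proved that every positive cooriented contact structure arises in this way.

Engel structures exist on all parallelizable $4$-manifolds \cite{vogel}, and in all formal homotopy classes \cite{cppp}. V.~Colin, F.~Presas and T.~Vogel \cite{cpv} defined what it means for an open book to support one. They constructed a supported Engel structure whenever the binding consists of tori and the monodromy preserves a framing of the page up to homotopy \cite[Theorem 5.3]{cpv}. They also asked whether every Engel structure is homotopic to a supported one \cite[Question 5.6]{cpv}. In general the answer is no: T.~Kastenholz \cite{kast} showed that $4$-dimensional open books have zero simplicial volume, and S.~Lawande and K.~Saha \cite{ls} deduced that some Engel manifolds have no open book at all. This leaves the question open for manifolds which do have one.

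In this note we show that there is no further homotopical obstruction. \emph{If a closed oriented $4$-manifold has any open book decomposition, then each of its formal Engel structures is homotopic to a supported Engel structure}, see Theorem~\ref{t:main}. Nothing is assumed about the binding or the monodromy, and the plane field need not be orientable. For orientable Engel structures which are loose in the sense of \cite{cpp} this settles the question: such a structure is homotopic through Engel structures to a supported one exactly when the manifold has an open book (Corollary~\ref{c:giroux}).

The proof has three steps. Theorem~\ref{t:toric} says that the binding can be made toric whenever the Euler characteristic vanishes. An open book with toric binding determines a homotopy class of non-singular vector fields, and Theorem~\ref{t:fields} says that all of these infinitely many classes occur. Finally, by Theorem~\ref{t:fixed}, a given open book carries precisely the formal Engel structures whose kernel lies in its class.

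The last criterion is suggested in the introduction of \cite{cpv}, and our proof refines the construction given there so as to control the formal class. The first step uses decompositions of the page in the way Kastenholz does, and moves on pages related to those of Hsueh \cite{hsueh}. The second step adapts a construction of fibered ribbon $2$-knots due to Aitchison and Silver \cite{as}. The invariant computed in that step is similar to the enhanced Milnor number of Neumann and Rudolph \cite{nr}.

For an Engel structure which is not assumed to be orientable and loose, we obtain only a formal homotopy to a supported one. The pages we produce are overtwisted, so the question about tight pages \cite[Question 5.7]{cpv} is not addressed.

\section{Engel structures and formal Engel structures}

Throughout, $M$ is a smooth, closed, connected, oriented $4$-manifold and $S^1=\R/2\pi\Z$. Homology has integer coefficients unless stated otherwise. Cooriented hypersurfaces are oriented by putting the normal first.

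A hyperplane field $\EE$ is an \emph{even contact structure} if locally $\EE=\ker\alpha$ with $\alpha\wedge d\alpha$ nowhere zero. The kernel $\WW\subset\EE$ of this $3$-form is a line field whose flow preserves $\EE$. Hypersurfaces transverse to $\WW$ inherit contact structures, and we orient $\WW$ so that these are positive. A plane field $\DD$ is an \emph{Engel structure} if $\EE=[\DD,\DD]$ is an even contact structure. In that case $\WW\subset\DD$.

Let $W$ be a non-singular vector field and $F=TM/\langle W\rangle$. For a section $X$ of $F$ we write $X'$ for $[W,X]$ modulo $W$. The first brackets of the plane field $\langle W,X\rangle$ span $\langle W,X,X'\rangle$. This gives two standard criteria.

\begin{lemma}\label{l:criteria}
\begin{itemize}
\item[(a)] Suppose that $W$ spans the kernel of an even contact structure $\EE$ and that $X,X'$ is a frame of $\EE/\WW$. Then $\DD=\langle W,X\rangle$ is Engel and $[\DD,\DD]=\EE$.
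\item[(b)] If $X,X',X''$ is a frame of $F$, then $\langle W,X\rangle$ is Engel.
\end{itemize}
\end{lemma}

In (a), with $W$ positive, the frame $X,X'$ gives $\EE/\WW$ an orientation which depends only on $\DD$.

\begin{defn}
A \emph{formal Engel structure} on $M$ is a triple $(\WW,\xi,\lambda)$ consisting of an oriented line field $\WW$, an oriented plane bundle $\xi\subset TM/\WW$ and a line bundle $\lambda\subset\xi$. It is \emph{orientable} if $\lambda$ is. An Engel structure determines the triple $(\WW,\EE/\WW,\DD/\WW)$.
\end{defn}

On an oriented manifold this is equivalent to the definition in \cite{cppp,cpp}. Up to homotopy, triples with $\lambda$ oriented are the same as positive framings of $TM$.

The flow of $W$ identifies the fibers of $F$ along an orbit, so the line spanned by $X$ traces a \emph{development curve} in $\R P^2$. In case (b) these curves are locally convex. A \emph{wiggle} is an arc which closes up to a smooth embedded convex curve. An Engel structure is \emph{$N$-loose} if it contains a line field with locally convex development curves such that every leaf has an embedded segment along which the curve makes $N$ wiggles.

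\begin{thm}[Casals, del Pino, Presas {\cite[Theorem 2]{cpp}}]\label{t:loose}
There is an integer $N_0$ such that any two formally homotopic $N_0$-loose Engel structures are homotopic through Engel structures.
\end{thm}

Such structures are called \emph{loose}. We also need the flexibility of overtwisted contact structures.

\begin{thm}[Eliashberg \cite{el}, see also \cite{bem}]\label{t:el}
Let $Y$ be a compact oriented $3$-manifold and $A\supset\partial Y$ a closed set with connected complement. Let $\xi$ be an oriented plane field which is a positive contact structure near $A$.
\begin{itemize}
\item[(a)] $\xi$ is homotopic to a positive contact structure relative to a neighborhood of $A$.
\item[(b)] Suppose that $\xi$ is also a positive contact structure near an overtwisted disc $\Delta\subset Y\setminus A$. Among the plane fields equal to $\xi$ near $A\cup\Delta$, the inclusion of the contact structures is a weak homotopy equivalence.
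\end{itemize}
\end{thm}

\section{Open book decompositions of a $4$-manifold}

\subsection{Sections and surgery}

An \emph{open book} $(K,\theta)$ of $M$ consists of a non-empty closed surface $K$, the binding, and a fibration $\theta:M\setminus K\to S^1$ which equals the angular coordinate $\varphi$ on a neighborhood $K\times D^2$. The closure $Y$ of a fiber is a page. It is connected and oriented. The monodromy $h:Y\to Y$ is the identity near $\partial Y=K$, and $M$ is diffeomorphic to
$$M(Y,h)=Y_h\cup(\partial Y\times D^2),$$
where $Y_h$ is the mapping torus. In particular $\chi(M)=\chi(K)$. We call the open book \emph{toric} if all components of $K$ are tori.

A \emph{section} is a circle in $M\setminus K$ which meets each fiber once, transversely. A meridian of $K$ is contractible in $M$. Hence $\pi_1(Y)\to\pi_1(M)$ is onto, and every loop in $M$ is homotopic to a loop in $M\setminus K$ on which $\theta$ has degree one, and so to a section. We will often use that homotopic links in a $4$-manifold are isotopic.

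\begin{lemma}\label{l:surgery}
\begin{itemize}
\item[(a)] Suppose that $Y$ is obtained from $Y_1$ by attaching $2$-handles or $3$-handles, and that $h$ is supported in the interior of $Y_1$. For $2$-handles, $M(Y,h)$ is obtained from $M(Y_1,h)$ by surgery on circles. For $3$-handles, $M(Y_1,h)$ is obtained from $M(Y,h)$ by surgery on circles.
\item[(b)] A manifold obtained from $M(Y,h)$ by surgery on $m$ circles has an open book whose page is $Y$ with $m$ open balls removed.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I=[0,1]$. Attaching a $2$-handle $D^2\times I$ to the page replaces $(\partial D^2\times I)\times D^2$ by $D^2\times(I\times S^1\cup\partial I\times D^2)=D^2\times S^2$. Removing a $3$-handle replaces $B^3\times S^1$ by $S^2\times D^2$. This proves (a).

For (b), isotope the circles to disjoint sections. Their normal bundles are the tangent spaces to the fibers. So the given framings are represented by tubular neighborhoods $S^1\times B^3$ on which $\theta$ is the first coordinate. Extend $\theta$ over each new $D^2\times S^2$ as the angular coordinate, and add $\{0\}\times S^2$ to the binding.
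\end{proof}

\subsection{Stabilization}\label{s:stab}

Let $A$ be a properly embedded annulus in a page. It has arbitrarily small neighborhoods $S^1\times B^3$ in $M$ on which the open book is the product of $S^1$ with the standard model near a properly embedded arc in a page of a $3$-dimensional open book. Plumbing a Hopf band along this arc \cite{gg} replaces $B^3$ by $B^3\# S^3\cong B^3$ and changes nothing near $\partial B^3$. Taking the product with $S^1$ we get a new open book of $M$, equal to the old one outside $S^1\times B^3$. Its page is $Y$ with $S^1\times[0,1]\times[-1,1]$ attached along $\partial A$, the last factor matching a coorientation of $A$.

This is the stabilization of \cite[Proposition 3.5]{cpv}. There $\partial A$ is required to be essential in $K$, which keeps the binding toric. The construction does not use this condition, and we drop it.

Here is the case we need most. Let $S$ be a sphere component of $K$, and let $D\subset Y$ be a properly embedded disc with $\partial D\subset K\setminus S$. Choose an arc $\alpha\subset Y$ from the interior of $D$ to $S$ whose interior misses $D\cup K$. Tube $D$ to $S$ along $\alpha$, and stabilize along the resulting annulus. The new binding is obtained by cutting $K\setminus S$ along $\partial D$ and capping off with the two discs into which $S$ is cut. Thus it is $K\setminus S$ compressed along $\partial D$. We call this operation \emph{cancelling $S$ against $D$ along $\alpha$}. It changes the open book only inside a regular neighborhood of $D\cup\alpha$ in $M$, which is a ball.

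\subsection{Making the binding toric}

\begin{thm}\label{t:toric}
If $M$ has an open book and $\chi(M)=0$, then $M$ has a toric open book.
\end{thm}

We first show that the monodromy is trivial on a large part of the page next to the boundary components of higher genus. A $3$-manifold is called atoroidal if all its incompressible tori are parallel to the boundary.

\begin{lemma}\label{l:atoroidal}
Let $R$ be a compact, connected, orientable, irreducible and atoroidal $3$-manifold. Assume that the union $\partial_+R$ of the boundary components of genus at least two is non-empty. Then a diffeomorphism $h$ of $R$ which is the identity near $\partial_+R$ is isotopic to the identity relative to $\partial_+R$.
\end{lemma}

\begin{proof}
Let $\partial_0R$ be the union of the boundary tori. By Thurston's hyperbolization theorem \cite{morgan}, we have $R\setminus\partial_0R=(\mathbb{H}^3\cup\Omega)/G$, where $G$ is a geometrically finite Kleinian group with domain of discontinuity $\Omega$ and the cusps correspond to the tori. Near each point of $\Omega$, a lift $\tilde h$ of $h$ agrees with some element of $G$. So $\tilde h|_\Omega$ is a conformal automorphism which conjugates $G$ to itself, preserving parabolic elements. Marden's isomorphism theorem \cite[Theorem 8.1]{marden} states that such a map is the restriction of a M\"obius transformation. It is therefore a single element of $G$, and we can choose the lift to be the identity on $\Omega$. Then $\tilde h$ commutes with $G$.

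Regard $\tilde h$ as a map of the universal cover $\tilde R$. The planes covering $\partial_0R$ have distinct stabilizers. Hence $\tilde h$ preserves each plane and commutes with the lattice acting on it. After an isotopy of $h$ supported near $\partial_0R$, the lift is therefore the identity on all of $\partial\tilde R$. Since $\tilde R$ is contractible, $h$ is now homotopic to the identity relative to $\partial R$. For Haken manifolds this implies that $h$ is isotopic to the identity relative to $\partial R$, by Waldhausen \cite[Theorem 7.1]{wald}.
\end{proof}

A \emph{compressing system} in a $3$-manifold is a finite set of disjoint properly embedded discs along which the boundary compresses to a union of tori and spheres.

\begin{lemma}\label{l:arcs}
Let $Y$ be a compact connected oriented $3$-manifold whose boundary is non-empty and contains no sphere. Let $h$ be a diffeomorphism which is the identity near $\partial Y$. Then there is a finite union $a$ of disjoint properly embedded arcs such that
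\begin{itemize}
\item[(i)] $h$ is isotopic relative to $\partial Y$ to a map which is the identity near $a$, and
\item[(ii)] the exterior of $a$ has a compressing system.
\end{itemize}
\end{lemma}

\begin{proof}
Assume first that $Y$ is irreducible. A minimal system $\mathcal T$ of incompressible tori cutting $Y$ into Seifert fibered and atoroidal pieces is unique up to isotopy (Jaco--Shalen and Johannson, see \cite[Section 3]{bonahon}). So we may assume $h(\mathcal T)=\mathcal T$. Let $R$ be a piece with $\partial_+R\neq\emptyset$. It is not Seifert fibered, and $\partial_+R\subset\partial Y$. Hence $h$ induces a diffeomorphism of $R$ to which Lemma~\ref{l:atoroidal} applies.

Build $R$ from a collar of its boundary tori using handles of index at most two, and let $a_R$ consist of the cocores of the $2$-handles. The cocores of the $1$-handles form a compressing system in the exterior of $a_R$. Restricted to a neighborhood of $a_R$, the isotopy of Lemma~\ref{l:atoroidal} stays away from $\mathcal T$, so it extends to an isotopy of $Y$ supported in the interior of $R$. The union of the $a_R$ has the required properties.

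In general, choose a system of spheres $\Sigma$ cutting $Y$ into a punctured $S^3$, copies of $S^2\times[0,1]$, and once-punctured irreducible manifolds $Y_i\setminus B_i$. By \cite[p.~69]{mccullough}, see also \cite[Theorem 10.1]{survey}, $h$ is isotopic relative to $\partial Y$ to a product of slides and of diffeomorphisms preserving $\Sigma$. All we need to know about a slide is that it is supported in a regular neighborhood of the union of $\Sigma$ with an arc in the interior of $Y$. This property is invariant under conjugation by maps preserving $\Sigma$. So we may assume $h=f\circ h'$, where $h'(\Sigma)=\Sigma$ and $f$ is a product of maps with this property.

If $\partial Y_i\ne\emptyset$, then $h'$ preserves $Y_i\setminus B_i$ and extends to a diffeomorphism $h_i$ of $Y_i$. The irreducible case provides arcs $a_i\subset Y_i$ and a compressing system, which we move off $B_i$. The isotopy from $h_i|_{a_i}$ to the inclusion sweeps out a set of measure zero. Hence the isotopy of a thin neighborhood of $a_i$ misses a small ball in $B_i$. Expanding that ball, we obtain an isotopy with the same ends which takes place in $Y_i\setminus B_i$.

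Thus (i) holds for $h'$ and $a=\bigcup a_i$, and so does (ii). By general position, the support of each factor of $f$ can be isotoped off $a$. Therefore (i) holds for $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:toric}]
Cap off the boundary spheres of the given page and extend the monodromy by the identity. Call the result $(Y,h)$. Since $\chi(K)=0$, the boundary of $Y$ is non-empty. Let $Y_1$ be the exterior of the arcs from Lemma~\ref{l:arcs}. Then $Y$ is $Y_1$ with $2$-handles attached, and we may assume that $h$ is supported in the interior of $Y_1$. By Lemma~\ref{l:surgery}(a), surgeries on circles lead from $M(Y_1,h)$ to $M(Y,h)$, and from there to $M$. By part (b), $M$ has an open book whose page is $Y_1$ minus some balls. This page has a compressing system.

Now choose an open book of $M$ and a compressing system in its page with as few discs as possible. No disc has its boundary on a sphere, since such a disc could be omitted. Suppose that a component of the binding has genus at least two. It contains the boundary of a disc $D$ of the system. Since the binding has Euler characteristic zero, it also has a sphere component $S$. Cancel $S$ against $D$. The new page contains the old one, and the remaining discs form a compressing system in it. This contradicts minimality.

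So all components have genus at most one, and $\chi(M)=0$ excludes spheres.
\end{proof}

\section{Open book decompositions and vector fields}

\begin{defn}
A non-singular vector field $V$ is \emph{adapted} to a toric open book $(K,\theta)$ if $d\theta(V)>0$ on $M\setminus K$, the field $V$ is tangent to $K$, and $V|_K$ is homotopic through non-singular fields to a field which is linear on each torus.
\end{defn}

Extend the suspension field of $Y_h$ over $K\times D^2$ as the rotation field, and denote the result by $\partial_\varphi$. Let $\ell$ be a non-singular linear field on $K$, and let $\beta$ be a bump function on $D^2$ with $\beta(0)=1$. Then
\begin{equation}\label{e:V}
V=\partial_\varphi+\beta\ell
\end{equation}
is adapted. Two adapted fields which agree on $K$ are linearly homotopic, and \eqref{e:V} extends any homotopy of non-singular fields from $K$ to $M$. All non-singular linear fields on a torus are homotopic, whichever linear coordinates are used. Hence the adapted fields lie in a single homotopy class.

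\begin{thm}\label{t:fields}
If $M$ has an open book, then every non-singular vector field on $M$ is homotopic to one adapted to a toric open book.
\end{thm}

\subsection{Invariants of non-singular vector fields}

The zeros of a generic path of vector fields between non-singular fields $V_0$ and $V_1$ form a closed oriented curve in $M\times[0,1]$. Its class $d(V_0,V_1)\in H_1(M)$ is dual to the primary obstruction to a homotopy, and $d(V_0,V_2)=d(V_0,V_1)+d(V_1,V_2)$. If $d(V_0,V_1)=0$, then $V_1$ is homotopic to a field which equals $V_0$ outside a given ball $B$. Relative to $\partial B$ there are two classes of such fields, because $\pi_4(S^3)=\Z/2$. The following observation will let us tell them apart.

\begin{lemma}\label{l:framing}
Let $V$ be a non-singular field on a ball $B$ of dimension $n\ge4$, with a closed orbit $\Gamma$ in the interior. Fix a trivialization of $F=TB/\langle V\rangle$. Let $f$ be a section of $F$ near $\Gamma$ which vanishes transversely along $\Gamma$. Assume that its derivative, an automorphism of $F|_\Gamma$, is constant in some trivialization of $F|_\Gamma$. Then $\Gamma$, framed as the zero set of the $\R^{n-1}$-valued map $f$, is not framed null-cobordant.
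\end{lemma}

\begin{proof}
In the fixed trivialization the derivative is a loop $u^{-1}Au$ with $A$ constant. This loop is contractible, since conjugation by $A$ acts trivially on $\pi_1(\mathrm{GL}^+(n-1))=\Z/2$. So, up to homotopy and a constant matrix, the framing of $\Gamma$ is the fixed trivialization of $F$. Together with the tangent vector $V$ it gives a frame of $TB|_\Gamma$ which extends over $B$.

On the other hand, $\Gamma$ is isotopic to a round circle. The null-cobordant framing of that circle consists of the radial vector and constant vectors. Together with the tangent vector it represents the non-trivial element of $\pi_1(\mathrm{SO}(n))$. Thus the two framings differ.
\end{proof}

\subsection{Even classes}

\begin{prop}\label{p:even}
Let $V$ be adapted to a toric open book and let $c\in H_1(M)$. Then some toric open book has an adapted field $V_1$ with $d(V,V_1)=2c$.
\end{prop}

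\begin{proof}
Let $B$ be a small ball around a point of $K$. In $Y\cap B$ take the annulus which bounds a tubular neighborhood of an unknotted properly embedded arc, and stabilize along it. The binding becomes $K'\sqcup S$, where $S\subset B$ is a sphere and $K'$ is $K$ with a handle added in $B$. The new page $Y'$ contains a properly embedded disc $D\subset B$ whose boundary encircles one foot of this handle. Compressing $K'$ along $\partial D$ gives back $K$. Moreover $Y'\setminus D$ is connected, and $H_1(Y'\setminus D)\to H_1(M)$ is onto.

Choose a field $V_*$ which equals $V$ outside $B$, is positively transverse to the new fibers, and is tangent to the new binding as follows. The complement in $K'$ of an annulus around $\partial D$ is $K$ minus two discs, and there we use $V|_K$. We extend over the annulus with a single zero $p\in\partial D$. On $S$ we use a field with a single zero $q$. The indices are $-2$ and $2$. Near $p$ and $q$ we take the sum with the normal rotation field, so the indices in $M$ are the same.

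Fix a point in the interior of $D$, and cancel $S$ against $D$ along an arc $\alpha$ from that point to $q$. This gives a toric open book, which differs from the previous one only in a ball $B_\alpha\supset D\cup\alpha$. By construction, $V_*$ extends from $K'\setminus B_\alpha$ to a non-singular field on the new binding which is homotopic to a linear one. The rest of the new binding outside $B_\alpha$ is the disc $S\setminus B_\alpha$. All non-singular fields on a disc are homotopic, so we may take the extension to be $V_*$ there too. A partition of unity now gives an adapted field $V_\alpha$ which equals $V_*$ outside $B_\alpha$.

Choose one such arc $\alpha_0$ with $B_{\alpha_0}\subset B$. Then $d(V,V_{\alpha_0})=0$. The zeros of a path from $V_*$ to $V_\alpha$ supported in $B_\alpha$ define a $1$-chain in $B_\alpha$ with boundary $\pm2(q-p)$. As $B_\alpha$ is a ball, this chain is homologous to $\pm2$ times the path from $p$ to $q$ in $D\cup\alpha$. Therefore
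$$d(V,V_\alpha)=d(V_{\alpha_0},V_\alpha)=\pm2[\alpha-\alpha_0],$$
with a sign independent of $\alpha$. The class $[\alpha-\alpha_0]\in H_1(M)$ can be chosen freely.
\end{proof}

\subsection{The remaining classes}

\begin{prop}\label{p:odd}
Let $V$ be the field \eqref{e:V} of a toric open book $(Y,h)$ of $M$, and let $g\in\pi_1(Y)$. Then $M$ has an open book with page $Y\#(S^1\times S^2)\#(S^1\times S^2)$ and an adapted field $V_g$ with the following properties.
\begin{itemize}
\item[(a)] $d(V,V_g)\equiv[g]$ modulo $2H_1(M)$.
\item[(b)] If $g=1$, then $V_g=V$ outside a ball $B$, and the two fields on $B$ are not homotopic relative to $\partial B$.
\end{itemize}
\end{prop}

\begin{proof}
We construct a $5$-dimensional cobordism between two open books, show that it is a product, and compare the vector fields across it.

\emph{The cobordism.} Let $b\subset Y$ be a half-ball near which $h$ is the identity, meeting $\partial Y$ in a disc $\delta$ which contains the base point. Attach two orientable $1$-handles $H_1,H_2$ to $Y\times[0,1]$ inside $b\times\{1\}$. This gives a cobordism $Z$ from $Y$ to $Y'=Y\#(S^1\times S^2)\#(S^1\times S^2)$, and
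$$\pi_1(Z)=\pi_1(Y)*\langle x_1,x_2\rangle,$$
where $x_i$ runs through $b$ and once over $H_i$.

Let $\tau$ be the diffeomorphism of $Z$ which slides a foot of $H_2$ over $H_1$, so that $\tau_*x_1=x_1$ and $\tau_*x_2=x_2x_1$. Next choose disjoint balls $b_1,b_2\subset b\times\{1\}$ such that $b_i$ contains the feet of $H_i$. Take an isotopy of $Y\times\{1\}$ which carries $b_1$ to $b_2$ inside $b$, carries $b_2$ to $b_1$ along a path representing $g$, and exchanges the attaching maps. It induces a diffeomorphism $\sigma$ of $Z$ with $\sigma_*x_1=x_2$ and $\sigma_*x_2=gx_1g^{-1}$. Both $\sigma$ and $\tau$ are the identity near $Y\times\{0\}\cup\partial Y\times[0,1]$. Extend $h\times\mathrm{id}$ over the handles by the identity and put $\Phi=\sigma\circ\tau\circ(h\times\mathrm{id})$. Then
$$\Phi_*x_1=x_2,\qquad\Phi_*x_2=gx_1g^{-1}x_2 .$$
The manifold $C=Z_\Phi\cup(\partial Y\times[0,1]\times D^2)$ is a cobordism from $M$ to $M'=M(Y',\Phi|_{Y'})$.

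Split the base circle into two intervals. Each $H_i$ contributes a $1$-handle of $C$ over the first interval and a $2$-handle over the second. Since the meridian is contractible, the attaching circles represent the elements $x_i^{-1}\Phi_*x_i$ of $\pi_1(M)*\langle x_1,x_2\rangle$, which is the fundamental group of the middle level. The second element is conjugate to $x_1$. As homotopy implies isotopy for circles in that level, the second $2$-handle cancels the first $1$-handle. The other attaching circle then represents $x_2$, so the remaining handles cancel too. Thus $C\cong M\times[0,1]$ relative to $M$, and we identify $M'$ with $M$ in this way. Let $t$ be the coordinate on $[0,1]$.

\emph{Two vector fields on $C$.} Formula \eqref{e:V} defines a non-singular field $\tilde V$ on $C$ which is tangent to $\partial C$. It restricts to $V$ on $M$ and to an adapted field $V_g$ on $M'$.

Let $\zeta_0$ be the standard gradient-like field of the handlebody $Z$, with zeros $z_1,z_2$ at the centers of the handles. It is preserved by $h\times\mathrm{id}$. Each of $\sigma$ and $\tau$ permutes the Morse charts and preserves a Morse function for which $\zeta_0$ is gradient-like. (For $\sigma$ the two critical values are equal, and for $\tau$ the point $z_1$ is the lower one.) Two linear interpolations therefore join $\zeta_0$ to $\Phi_*\zeta_0$ through fields which vanish only at $z_1,z_2$ and do not change near these points.

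This path defines a field $\zeta$ tangent to the fibers of $Z_\Phi$. We extend it over $\partial Y\times[0,1]\times D^2$ as the coordinate field of $[0,1]$. It points inwards along $M$ and outwards along $M'$. The fields $\tilde V$ and $\zeta$ are independent except along the suspension $\Gamma$ of $\{z_1,z_2\}$. Since $\Phi$ exchanges these points, $\Gamma$ is a single closed orbit of $\tilde V$. The field $\zeta$ vanishes transversely along $\Gamma$, with constant derivative in the Morse charts.

Join the base point to $z_i$ by a path $p_i$ through $b$ and one foot of $H_i$. Up to sign and meridians, $\Gamma$ is homologous to the cycle $\sum_i(\Phi(p_i)-p_i)$. The class of this cycle is $[g]$ modulo $[x_1]$ and $[x_2]$, which vanish in $H_1(C)$. Hence $[\Gamma]=\pm[g]$ in $H_1(C)=H_1(M)$.

\emph{Proof of (a).} A generic pair of vector fields on $C$ which is independent along $\partial C$ is dependent along a closed curve. The class of this curve in $H_1(C;\Z/2)$ depends only on the homotopy class of the $2$-frame along $\partial C$; it is dual to the relative Stiefel--Whitney class $w_4$. For $(\tilde V,\zeta)$ the class is $[\Gamma]$. If $U_t$ is a generic path of vector fields from $V$ to $V_g$, then for $(U_t,\partial_t)$ the class is $d(V,V_g)$. The two pairs are linearly homotopic as $2$-frames along $\partial C$, and (a) follows.

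\emph{Proof of (b).} For $g=1$ we take the isotopy defining $\sigma$ inside $b$. Then the handle attachments and cancellations all take place over the ball $B=(b\times S^1)\cup(\delta\times D^2)$. Outside $B\times[0,1]$ we have $(\tilde V,\zeta)=(V,\partial_t)$.

Trivialize the tangent bundle of the $5$-ball $B\times[0,1]$ with $\tilde V$ as first vector. On the boundary, $\zeta$ modulo $\tilde V$ defines an element of $\pi_4(S^3)$. This element is non-zero, for otherwise $\Gamma$ would be framed null-cobordant, contrary to Lemma~\ref{l:framing}.

The class of the $2$-frame $(\tilde V,\zeta)$ on the boundary is the image of this element under the fiber inclusion of the Stiefel fibration $S^3\to V_2(\R^5)\to S^4$. The connecting map $\pi_4(S^4)\to\pi_3(S^3)$ is multiplication by $\chi(S^4)=2$, up to sign. Composing with the suspended Hopf map, we see that the connecting map $\pi_5(S^4)\to\pi_4(S^3)=\Z/2$ is zero. So $\pi_4(S^3)$ injects into $\pi_4(V_2(\R^5))$, and the $2$-frame does not extend over $B\times[0,1]$. But a non-singular homotopy $U_t$ from $V$ to $V_g$ relative to $\partial B$ would yield an extension, homotopic to $(U_t,\partial_t)$.
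\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fields}]
Let $U$ be a non-singular field. Then $\chi(M)=0$, so Theorem~\ref{t:toric} gives a toric open book. We modify it up to three times, writing $V$ for the field \eqref{e:V} at each stage. Since $H_1(Y)\to H_1(M)$ is onto, Proposition~\ref{p:odd}(a) lets us arrange $d(V,U)\in2H_1(M)$. By Proposition~\ref{p:even} we can then arrange $d(V,U)=0$. Now $U$ is homotopic either to $V$ or to the field of Proposition~\ref{p:odd}(b).
\end{proof}

\section{Open book decompositions and Engel structures}

\begin{defn}[{\cite[Definitions 4.1 and 5.1]{cpv}}]\label{d:supported}
A toric open book $(K,\theta)$ \emph{supports} an even contact structure $\EE$ with kernel $\WW$ if
\begin{itemize}
\item $\WW$ is positively transverse to the fibers, so that these carry positive contact structures,
\item along $K$, the line field $\WW$ is tangent to $K$ and linear, and $\EE$ is transverse to $K$,
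\item each page has a collar of its boundary made of parallel tori with linear characteristic foliations.
\end{itemize}
It supports an Engel structure $\DD$ if it supports $[\DD,\DD]$.
\end{defn}

\begin{thm}\label{t:fixed}
Let $(K,\theta)$ be a toric open book of $M$. A formal Engel structure $(\WW,\xi,\lambda)$ is homotopic to an Engel structure supported by $(K,\theta)$ if and only if $\WW$ is homotopic to the oriented line field of an adapted vector field. If $\lambda$ is orientable, the supported structure can be chosen homotopic through Engel structures to a loose one.
\end{thm}

The proof is given in Section~\ref{s:construction}. Applying Theorem~\ref{t:fields} to $\WW$ and then Theorem~\ref{t:fixed}, we obtain our main result.

\begin{thm}\label{t:main}
Let $M$ be a closed connected oriented $4$-manifold which has an open book decomposition. Then every formal Engel structure on $M$ is homotopic to an Engel structure supported by an open book. In the orientable case, this Engel structure can be chosen homotopic through Engel structures to a loose one.
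\end{thm}

\begin{cor}\label{c:giroux}
An Engel structure $\DD$ on $M$ is formally homotopic to a supported Engel structure if and only if $M$ has an open book. If $\DD$ is orientable and loose, the same equivalence holds for homotopies through Engel structures.
\end{cor}

\begin{proof}
Combine Theorems~\ref{t:main} and \ref{t:loose}.
\end{proof}

\begin{rmk}
On a parallelizable $M$, no finite set of open books suffices in Theorem~\ref{t:main}. Indeed, $\chi(M)=0$ forces $b_1(M)>0$, so there are infinitely many classes of non-singular vector fields. Each such field is the first vector of a framing \cite[Lemma 4.5]{cpv}, and each toric open book accounts for only one class.
\end{rmk}

\subsection{Construction of supported Engel structures}\label{s:construction}

The condition in Theorem~\ref{t:fixed} is necessary, since the kernel of a supported structure is spanned by an adapted field. For the converse we follow \cite{cpv} in making the pages contact and then rotating $\lambda$ quickly along the kernel. This rotation may change the formal class. We correct the class inside tubes filled with closed orbits, where the correction does not affect the speed of rotation that is needed.

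\subsubsection{Periodic pieces}

We choose disjoint regions $S^1\times Q\subset M$, each with a positive cooriented contact structure $\xi_Q$ on $Q$. The coordinate on $S^1$ is $s$, and $Q$ is cooriented by $\partial_s$.

Around each component of $K$ we take a \emph{binding piece} $T^2\times D^2$ with coordinates $(x,y,r,\varphi)$. Put $s=y$ and $\phi=\varphi-y$. This identifies the piece with $S^1\times Q$, where $Q=S^1\times D^2$ has coordinates $(x,r,\phi)$, and $\partial_s=\partial_y+\partial_\varphi$. Let $\xi_Q=\ker(dx+r^2d\phi)$. It is positive after changing the sign of $x$ if necessary. Its pull-back to the piece is the model
\begin{equation}\label{e:model}
\ker\big(dx+r^2(d\varphi-dy)\big)
\end{equation}
of \cite{cpv}, which satisfies the conditions of Definition~\ref{d:supported} near $K$.

Next choose disjoint sections $\gamma_0,\dots,\gamma_m$ such that $\gamma_0$ is contractible in $M$ and the others generate $H_1(M)$. Around each of them take a \emph{ball piece} $S^1\times B^3$ on which $\theta=s$, with any positive contact structure on $Q=B^3$.

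Let $P$ be the union of all these pieces. We also fix one more tube $S^1\times B^3$ of the same kind, disjoint from $P$, whose contact structure has an overtwisted disc $\Delta$. All these data are taken to be defined on slightly larger regions. A partition of unity gives an adapted field $V$ which equals $\partial_s$ near the regions and satisfies $d\theta(V)=1$ on $M\setminus K$.

\subsubsection{The even contact structure}

We deform the given triple in several steps, carrying the remaining data along each homotopy. By hypothesis we may assume $\WW=\langle V\rangle$.

Each of our regions retracts to a circle or a torus, and $TM/\WW$ is trivial over it. Oriented plane subbundles are thus maps to $S^2$. Over a circle they are all homotopic, and over a torus they are classified by their Euler number. This number vanishes for $\xi_Q$. It also vanishes for $\xi$, which contains the line bundle $\lambda$. So we may assume that $\xi$ is the pull-back of $\xi_Q$ near each region.

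Away from $K$ we identify $TM/\WW$ with the tangent bundle of the fibers. Let $Y$ now denote a fiber with the interiors of the binding pieces removed, and let $A=Y\cap P$. The flow of $V$ turns $\xi$ into a path of plane fields $\xi_t$ on $Y$, $t\in[0,2\pi]$, whose ends correspond under the return map. Near $A\cup\Delta$ the return map is the identity, and the $\xi_t$ all equal one contact structure.

We apply Theorem~\ref{t:el}(b) twice, relative to a neighborhood of $A\cup\Delta$. First we deform $\xi$ near one fiber so that $\xi_0$, and hence $\xi_{2\pi}$, is contact. Then we deform the path, with fixed ends, to a path of contact structures, which we take smooth and constant near its ends.

Let $\EE\subset TM$ be the preimage of $\xi$. It induces a positive contact structure on each fiber and equals \eqref{e:model} near $K$. Hence it is an even contact structure supported by $(K,\theta)$. Its kernel is spanned by a field $W$ with $d\theta(W)=1$, and $W=V$ near $P$. We interpolate linearly from $V$ to $W$, keeping $\xi$ and $\lambda$ fixed in the tangent bundle of the fibers. From now on $\WW=\langle W\rangle$, $F=TM/\WW$ and $\xi=\EE/\WW$.

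\subsubsection{Twisting}

Choose a metric on $F$ which near $P$ is pulled back from the manifolds $Q$, and which is invariant under the flow of $W$ over the sector $\theta^{-1}([0,1])$. This is possible because $P$ is invariant: extend the metric over one fiber, transport it across the sector, and then extend it arbitrarily. Let $n$ be the positive unit normal of $\xi$ in $F$. On each $Q$ choose a positive orthonormal frame $c_1,c_2$ of $\xi_Q$.

Regard $\R\oplus F$ as a bundle of quaternion algebras, and let $\mathcal S$ be its unit sphere bundle. Sections of $\mathcal S$ act on $F$ by conjugation, and $e^{tn}$ rotates $\xi$ through the angle $2t$. Over $P$, the frame $c_1,c_2,n$ identifies the fibers of $\mathcal S$ with $S^3$.

Fix an integer $k>0$, and for each piece choose a map $\rho:Q\to S^3$ as follows. On a binding piece, $\rho=e^{k\phi n}$ near $\partial Q$ and $\rho=1$ near the core $\{r=0\}$. Such a map exists since $S^3$ is simply connected. On a ball piece, $\rho=1$ near $\partial Q$. Then
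$$
G=\begin{cases}e^{k\theta n}&\text{on }M\setminus P,\\ \rho\,e^{ksn}&\text{on }P\end{cases}
$$
is a smooth section of $\mathcal S$, because $\theta=\phi+s$ on binding pieces and $\theta=s$ on ball pieces.

\begin{lemma}\label{l:gauge}
For every $k$, the maps $\rho$ can be chosen so that $G$ is homotopic to the constant section $1$ and each $\rho\cdot\xi_Q$ is a positive contact structure.
\end{lemma}

\begin{proof}
The homotopy classes of sections of $\mathcal S$ form a group. The primary obstruction to a homotopy to $1$ is a homomorphism from this group to $H^3(M;\pi_3(S^3))\cong H_1(M)$. Its kernel is generated by a section which is supported in a ball and represents the non-zero element of $\pi_4(S^3)$ there.

Start with $\rho=1$ on all ball pieces. Replacing it by a map of degree $d$ on the piece around $\gamma_j$ multiplies $G$ by the section $H_{j,d}$ which equals this map on the piece and equals $1$ elsewhere. The primary obstruction of $H_{j,d}$ is $\pm d[\gamma_j]$. So we can use $\gamma_1,\dots,\gamma_m$ to bring $G$ into the kernel.

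The piece around $\gamma_0$ lies in a $4$-ball, since $\gamma_0$ is contractible. On this piece take a map of degree one for which $-1$ is a regular value with a single preimage. Then $H_{0,1}^{-1}(-1)$ is a closed orbit of $W$. The imaginary part of $H_{0,1}$ vanishes transversely along it, with constant derivative in the frame $c_1,c_2,n$. By Lemma~\ref{l:framing} and the Pontryagin construction, $H_{0,1}$ generates the kernel. Using it if necessary, we make $G$ null-homotopic.

The plane field $\rho\cdot\xi_Q$ equals $\xi_Q$ near $\partial Q$, and also near the core in a binding piece. By Theorem~\ref{t:el}(a), it is homotopic to a positive contact structure relative to a neighborhood of these sets. Lift this homotopy through the Hopf fibration $q\mapsto qnq^{-1}$ to a homotopy of $\rho$. This does not change the class of $G$.
\end{proof}

With these choices, $(\WW,G\cdot\xi,G\cdot\lambda)$ is homotopic to the given formal Engel structure. Let $\EE_k$ and $\DD_k$ be the preimages in $TM$ of $G\cdot\xi$ and $G\cdot\lambda$. Outside $P$ and near $K$ we have $\EE_k=\EE$. On $P$, the field $\EE_k$ is pulled back from positive contact structures on the manifolds $Q$. Hence $\EE_k$ is an even contact structure with kernel $\WW$, and $(K,\theta)$ supports it.

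\subsubsection{The Engel condition}

Let $X$ be a local unit section of $\lambda$, which is unique up to sign. Put $X_k=G\cdot X$ and $n_k=G\cdot n$, and let $J$ be the positive quarter turn in $G\cdot\xi$. Outside $P$ we have $X_k=\cos(2k\theta)X+\sin(2k\theta)JX$. By compactness,
\begin{equation}\label{e:outside}
X_k'=2kJX_k+O(1),\qquad X_k''=-4k^2X_k+O(k).
\end{equation}
On $P$ write $X=\cos\psi\,c_1+\sin\psi\,c_2$. Then
$$X_k=\cos(2ks+\psi)\,\rho\cdot c_1+\sin(2ks+\psi)\,\rho\cdot c_2 .$$
The frame $\rho\cdot c_1,\ \rho\cdot c_2,\ n_k=\rho\cdot n$ does not depend on $s$. Therefore
\begin{equation}\label{e:inside}
X_k'=(2k+\partial_s\psi)JX_k,\qquad n_k'=0 .
\end{equation}
Neither $\partial_s\psi$ nor the bounds in \eqref{e:outside} depend on $\rho$. So we can first take $k$ large and then apply Lemma~\ref{l:gauge}, and $X_k,X_k'$ will be a positive frame of $G\cdot\xi$ everywhere. By Lemma~\ref{l:criteria}(a), $\DD_k$ is an Engel structure with $[\DD_k,\DD_k]=\EE_k$, and it lies in the prescribed formal class.

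\subsubsection{Looseness}

Assume that $\lambda$ is orientable, so that $X$ is globally defined. We push the development curves off the equator, as is done for prolongations in \cite{cpp}. For $u\in[0,1]$ let $T_u=X_k+un_k$.

The sections $X_k,X_k',X_k''$ all lie in $G\cdot\xi$, so $\det(T_u,T_u',T_u'')$ is a polynomial in $u$ without constant term. By \eqref{e:outside} it equals $u(8k^3+O(k^2))$ outside $P$, uniformly in $u$. By \eqref{e:inside} it equals $u(2k+\partial_s\psi)^3$ on $P$. For large $k$, Lemma~\ref{l:criteria}(b) shows that $\langle W,T_u\rangle$ is a path of Engel structures starting at $\DD_k$. Their development curves along $W$ are locally convex for $u>0$.

Every orbit of $W$ lies in $P$ or crosses the sector $\theta^{-1}([0,1])$. So it has an embedded segment of duration one along which the metric and $n_k$ are invariant. In an invariant orthonormal frame along this segment,
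$$T_1=(\cos\omega,\sin\omega,1)\quad\text{with}\quad\omega'=2k+O(1).$$
The development curve thus runs monotonically around a fixed conic and makes at least $k/\pi-O(1)$ full turns, each of which is a wiggle. Hence $\langle W,T_1\rangle$ is $N_0$-loose when $k$ is large. This completes the proof of Theorem~\ref{t:fixed}. \qed

\end{document}
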